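\documentclass{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\tot{{\mathfrak t}}
\def\CJ{{\mathcal J}}
\def\CD{{\mathcal D}}
\def\CH{{\mathcal H}}
\DeclareMathOperator{\spn}{span}
\newcommand\remdone{\leavevmode\unskip\penalty9999 \hbox{}\nobreak\hfill\quad\hbox{$\triangle$}}

\begin{document}

\title{Littlewood--Richardson coefficients \\ and the volume function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of McSwiggen's finite difference formula, which expresses the Littlewood--Richardson coefficient of a shielded triple in terms of the volume function $\CJ$ of $\mathfrak{su}(n)$. The original proof rests on the box spline deconvolution theorem of Dahmen--Micchelli and on the chamber structure of $\CJ$ in all three arguments. We need neither. A telescoping sum reduces the formula to the case of a spline that vanishes near a lattice point, and we settle that case by a direct induction. The companion formula for Kostka numbers follows from the same argument.
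\end{abstract}

\tableofcontents

\section{Introduction}

The tensor product of two irreducible representations of $\mathfrak{su}(n)$ decomposes as
$$V_\lambda \otimes V_\mu = \bigoplus_\nu C_{\lambda\mu}^\nu V_\nu,$$
and the multiplicities $C_{\lambda\mu}^\nu$ are the Littlewood--Richardson coefficients. Each of them counts the integer points of a polytope. The volumes of these polytopes are recorded by a piecewise polynomial function $\CJ$, the volume function, which also governs the spectrum of a sum of two random Hermitian matrices with prescribed eigenvalues \cite{CMZ, CZ}.

Coquereaux and Zuber \cite{CZ} wrote certain values of $\CJ$ in terms of the multiplicities and asked for a formula in the opposite direction. McSwiggen \cite[thm.~5.22]{McS} found one:
\begin{equation} \label{eqn:intro}
C_{\lambda\mu}^\nu = \sum_{k=0}^{\lfloor d/2 \rfloor} \Big(-\frac12 \CD\Big)^k \CJ(\lambda',\mu';\nu').
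\end{equation}
Here $d = \frac12(n-1)(n-2)$, a prime denotes addition of the Weyl vector, and $\CD$ is a second-order difference operator built from the box spline $b$ of the positive roots. The formula holds for \emph{shielded} triples, those for which $\nu'$ lies deep enough inside a polynomial domain of $\CJ(\lambda',\mu';\cdot\,)$; see Definition \ref{def:shielded}. The purpose of this paper is to give a simpler proof of (\ref{eqn:intro}).

The argument in \cite{McS} starts from the fact, a case of a formula of De Concini, Procesi and Vergne \cite{DPV}, that $\CJ(\lambda',\mu';\cdot\,)$ is a combination of translates of $b$ whose coefficients are the multiplicities, up to sign. It then invokes the deconvolution theorem of \cite{DM2, DPV, DV}, which recovers such coefficients by means of a Todd-type differential operator. This shows that $C_{\lambda\mu}^\nu$ is a polynomial on a cone of triples, and the polynomial is identified by looking at triples far from the boundary of the cone. The last step can be shortened by combining \cite[cor.~3.5]{McS} with \cite[prop.~5.19]{McS}, but either way the work is done by the deconvolution theorem. That theorem is derived in \cite{DPV} from the structure theory of Dahmen--Micchelli spaces, and Lenz \cite{Lenz} has proved it by deletion and contraction in zonotopal algebra.

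We start from the same convolution identity, but we never show that the multiplicities are polynomial. Instead we observe that the sum in (\ref{eqn:intro}), with its last term omitted, telescopes. What remains to be shown is that one particular spline, $(-\frac12\CD)^{\lfloor d/2\rfloor}\CJ$, takes at $\nu'$ a value equal to its own coefficient at $\nu'$. Since $\CD$ lowers degrees by two, this spline is \emph{affine} near $\nu'$. After symmetrizing and subtracting a constant it is \emph{zero} near $\nu'$, and we only need to know that its coefficient there is then zero as well.

This last fact is an instance of local linear independence, a theorem of Dahmen--Micchelli \cite{DM1} and Jia \cite{Jia}. We prove it in full, in about half a page. Thus the only results that we quote are the formulae of Weyl and Harish-Chandra, which connect $\CJ$ to representations, and three elementary properties of $b$.

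Truncated Neumann series like the one in (\ref{eqn:intro}) appear in the work of Chui and Diamond \cite{CD} on quasi-interpolation. What we contribute is the reduction to the affine case, together with a short treatment of local linear independence.

\subsection*{Organization of the paper}

Section \ref{sec:J-BS} fixes notation and derives the convolution identity. Section \ref{sec:unimodular} proves local linear independence. The statements in these two sections are known. Section \ref{sec:discrete} contains the reduction to the affine case (Proposition \ref{prop:deconv}) and the proof of (\ref{eqn:intro}) (Theorem \ref{thm:main}). Section \ref{sec:weights} treats Kostka numbers. Results of \cite{McS} are cited by their numbers in the arXiv version.

\section{The volume function and the box spline}
\label{sec:J-BS}

Fix $n \ge 2$ and put $r = n-1$. We identify the Cartan subalgebra of $\mathfrak{su}(n)$ and its dual with $\tot = \{x \in \R^n : \sum x_i = 0\}$, regarded as the diagonal part of the space of traceless Hermitian matrices. The positive roots are $\Phi^+ = \{e_i - e_j : i<j\}$, the root lattice is $Q = \Z^n \cap \tot$, and the Weyl group is $W = S_n$, with sign character $\epsilon$. Write
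$$\rho = \frac12\sum_{\alpha\in\Phi^+}\alpha, \qquad \lambda' = \lambda+\rho, \qquad d = |\Phi^+| - r, \qquad h = \lfloor d/2 \rfloor.$$
A triple $(\lambda,\mu,\nu)$ of dominant weights is \emph{compatible} if $\lambda+\mu-\nu \in Q$. All other triples have $C_{\lambda\mu}^\nu = 0$.

Let $\langle\cdot,\cdot\rangle$ be the multiple of the trace form for which $Q$ has covolume $1$, and let $dx$ be the corresponding Lebesgue measure on $\tot$. This normalization is implicit in \cite[prop.~5.9]{McS}. Set
\begin{gather*}
\Delta(x) = \prod_{\alpha\in\Phi^+}\langle\alpha,x\rangle, \qquad A_y(x) = \sum_{w\in W}\epsilon(w)\,e^{i\langle w(y),x\rangle}, \\
\CH(x,y) = \int_{SU(n)} e^{\langle gyg^{-1},\,x\rangle}\,dg,
\end{gather*}
where $dg$ is the Haar probability measure. Harish-Chandra's formula \cite{HC} states that
\begin{equation} \label{eqn:HC}
\Delta(ix)\,\Delta(y)\,\CH(ix,y) = \Delta(\rho)\,A_y(x).
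\end{equation}
Weyl's formulae state that the character of $V_\lambda$, as a function on $\tot$, is $\chi_\lambda = A_{\lambda'}/A_\rho$, and that $A_\rho(x) = \prod_{\alpha\in\Phi^+} 2i\sin(\langle\alpha,x\rangle/2)$.

\begin{definition} \label{def:J}
The \emph{volume function} is given, for $y,z,\gamma\in\tot$, by
$$\CJ(y,z;\gamma) = \frac{\Delta(y)\Delta(z)\Delta(\gamma)}{(2\pi)^r\,|W|\,\Delta(\rho)^3}\int_\tot \Delta(x)^2\,\CH(ix,y)\,\CH(ix,z)\,\CH(ix,-\gamma)\,dx.$$
When $n=2$ the integral is a principal value. \remdone
\end{definition}

\begin{definition} \label{def:b}
The \emph{box spline} $b$ is the probability density of $\sum_{\alpha\in\Phi^+} t_\alpha\alpha$, where the $t_\alpha$ are independent and uniform on $[-\frac12,\frac12]$. For $m: Q\to\R$ we write
$$(m*b)(x) = \sum_{\xi\in Q} m(\xi)\,b(x-\xi), \qquad x \in \tot,$$
which is a locally finite sum. \remdone
\end{definition}

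By independence of the $t_\alpha$, the Fourier transform of $b$ is
\begin{equation} \label{eqn:b-hat}
\hat b(x) = \int_\tot e^{i\langle y,x\rangle}b(y)\,dy = \prod_{\alpha\in\Phi^+}\frac{\sin(\langle\alpha,x\rangle/2)}{\langle\alpha,x\rangle/2} = \frac{A_\rho(x)}{\Delta(ix)}.
\end{equation}

\begin{remark} \label{rem:pointwise}
We always use the version of $b$ given pointwise by Fourier inversion. For $n=2$ this is the indicator function of the segment $[-\rho,\rho]$, with value $\frac12$ at the endpoints. For $n\ge3$ it is continuous, because $\hat b$ is integrable. Indeed, let $s_1,\dots,s_n$ be the absolute values of the factors in (\ref{eqn:b-hat}) that belong to the roots $e_1-e_2,\dots,e_{n-1}-e_n,e_1-e_n$. The smallest $s_j$ is at most the geometric mean of the others, so $|\hat b| \le \sum_j\prod_{k\ne j}s_k^{1+1/r}$. Each summand is integrable, since any $r$ of these roots form a basis of $\tot$. \remdone
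\end{remark}

We need three textbook properties of $b$ \cite[ch.~I]{dBHR}, which we list with their reasons. They hold equally for other root systems.

\begin{itemize}
\item[(B1)] \emph{The function $b$ is even and vanishes outside the convex hull $Z$ of $W\rho$.} Its support is $\sum_{\alpha \in \Phi^+}[-\frac12,\frac12]\alpha$. A generic linear form attains its maximum over this polytope at the half-sum of the roots on which it is positive, and this is a point of $W\rho$.
\item[(B2)] \emph{The function $b$ is piecewise polynomial of degree at most $d$.} Up to a constant, $b(x)$ is the volume of a $d$-dimensional slice of a cube, and the vertices of the slice are piecewise affine in $x$.
\item[(B3)] \emph{We have $\sum_{\xi\in Q}b(x-\xi) = 1$ for all $x$.} The simple roots alone contribute the indicator function of a fundamental domain of $Q$, and $b$ is the convolution of this function with a probability measure.
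\end{itemize}

The next statement is \cite[prop.~2.5]{McS}, recentered at $\nu'$. The proof is the computation given there, with Weyl's character formula in place of Kirillov's.

\begin{proposition}[De Concini--Procesi--Vergne] \label{prop:J-BS}
For each compatible triple $(\lambda,\mu,\nu)$ there is a function $m: Q\to\Z$ such that
$$m(0) = C_{\lambda\mu}^\nu \qquad\text{and}\qquad \CJ(\lambda',\mu';\nu'+x) = (m*b)(x), \quad x\in\tot.$$
\end{proposition}

\begin{proof}
Substituting (\ref{eqn:HC}) into Definition \ref{def:J}, and then using that $A_{\lambda'}A_{\mu'}/\Delta$ is $W$-skew, we get
$$\CJ(\lambda',\mu';\gamma) = \frac{1}{(2\pi)^r|W|}\int_\tot\frac{A_{\lambda'}A_{\mu'}A_{-\gamma}}{\Delta(ix)}\,dx = \frac1{(2\pi)^r}\int_\tot\frac{A_{\lambda'}A_{\mu'}}{\Delta(ix)}\,e^{-i\langle\gamma,x\rangle}\,dx.$$
By (\ref{eqn:b-hat}), the identity $\chi_\lambda\chi_\mu = \sum_\kappa C_{\lambda\mu}^\kappa\chi_\kappa$ can be written as $A_{\lambda'}A_{\mu'}/\Delta(ix) = \hat b\,\sum_\kappa C_{\lambda\mu}^\kappa A_{\kappa'}$. Fourier inversion therefore gives
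$$\CJ(\lambda',\mu';\gamma) = \sum_\kappa\sum_{w\in W}\epsilon(w)\,C_{\lambda\mu}^\kappa\,b(\gamma-w(\kappa')),$$
where $\kappa$ ranges over the dominant weights in $\nu+Q$. The points $w(\kappa')$ lie in $\nu'+Q$, and they are distinct because each $\kappa'$ is strictly dominant. So we may set $m(w(\kappa')-\nu') = \epsilon(w)C_{\lambda\mu}^\kappa$, and $m=0$ elsewhere.
\end{proof}

\section{Unimodularity and local linear independence}
\label{sec:unimodular}

For a subset $X\subseteq\Phi^+$, define $\pi:\R^X\to\tot$ by $\pi(u) = \sum_{\alpha\in X}u_\alpha\alpha$. The special feature of $\mathfrak{su}(n)$ is its unimodularity, which we use in the form
\begin{equation} \label{eqn:unimodular}
Q\cap\spn X = \pi(\Z^X).
\end{equation}
To see this, view $X$ as a graph on $\{1,\dots,n\}$. A vector in $Q\cap\spn X$ has integer coordinates that sum to zero on each connected component. It is thus an integer combination of vectors $e_i-e_j$ with $i$ and $j$ in the same component, and each of these is a signed sum of the edges along a path. The other inclusion is clear.

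Let $B_X$ be the image under $\pi$ of Lebesgue measure on $[0,1]^X$. It is a probability measure with support $Z_X = \pi([0,1]^X)$. We do not assume that $X$ spans $\tot$; in particular $B_\emptyset$ is the unit mass at $0$. For $c:Q\to\R$ and bounded Borel sets $S$, put
$$(c*B_X)(S) = \sum_{\xi\in Q}c(\xi)\,B_X(S-\xi).$$
If $\alpha\in X$ and $\varphi$ is a test function, then integration in the variable $u_\alpha$ gives
$$-\int\partial_\alpha\varphi\,dB_X = \int\big(\varphi(y)-\varphi(y+\alpha)\big)\,dB_{X\setminus\alpha}(y).$$
Writing $\nabla_\alpha c(\xi) = c(\xi)-c(\xi-\alpha)$, we obtain the familiar identity of distributions
\begin{equation} \label{eqn:derivative}
\partial_\alpha(c*B_X) = (\nabla_\alpha c)*B_{X\setminus\alpha}.
\end{equation}

Induction on $X$ by means of (\ref{eqn:derivative}) is a classical method in the theory of box splines; see \cite{dBHR, Jia}. The proof below carries it out after lifting $c$ to a step function on $\R^X$.

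\begin{lemma}[Dahmen--Micchelli, Jia] \label{lem:local}
If $c*B_X$ vanishes on an open set $U \subseteq \tot$, then $c(\xi)=0$ for every $\xi\in Q$ such that $\xi+Z_X$ meets $U$. In particular, if $c*b$ vanishes near $0$, then $c(0)=0$.
\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $X=\emptyset$ being obvious. After translating and shrinking $U$, we may assume that $\xi=0$ and that $U$ is an open ball meeting $Z_X$. Then $\Omega = \pi^{-1}(U)$ is open and convex, and it meets $[0,1)^X$. Define
$$M(u) = c(\pi\lfloor u\rfloor), \qquad u\in\Omega,$$
where the floor is taken in each coordinate.

We claim that $M$ is constant. As a single coordinate $u_\alpha$ increases, $M$ can change only at a point where $u_\alpha\in\Z$, and there it jumps by $\nabla_\alpha c(\zeta)$, with $\zeta = \pi\lfloor u\rfloor$. At such a point $\pi(u)$ lies both in $U$ and in $\zeta+Z_{X\setminus\alpha}$. By (\ref{eqn:derivative}), $(\nabla_\alpha c)*B_{X\setminus\alpha}$ vanishes on $U$, so the induction hypothesis shows that the jump is zero. Any two points of $\Omega$ are joined within $\Omega$ by finitely many segments parallel to the axes, and the claim follows. Since $\Omega$ meets $[0,1)^X$, the constant value is $c(0)$.

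Now let $S = U\cap\spn X$, and suppose that $\zeta\in Q$ satisfies $B_X(S-\zeta)>0$. Then $\zeta+\pi(t)\in S$ for some $t\in[0,1)^X$. Hence $\zeta\in\spn X$, and by (\ref{eqn:unimodular}) we have $\zeta = \pi(k)$ for some $k\in\Z^X$. It follows that $k+t\in\Omega$ and $c(\zeta) = M(k+t) = c(0)$. Therefore
$$0 = (c*B_X)(S) = c(0)\sum_{\zeta\in Q}B_X(S-\zeta).$$
The sum is at least $B_X(S) = B_X(U)>0$, so $c(0)=0$.

For the last assertion, note that $B_{\Phi^+}$ has density $b(x-\rho)$ and that $\rho\in Z_{\Phi^+}$, and take for $U$ a small ball around $\rho$.
\end{proof}

\section{Discrete deconvolution}
\label{sec:discrete}

\subsection{The box spline Laplacian}

\begin{definition} \label{def:D}
The \emph{box spline Laplacian} of \cite[def.~5.13]{McS} acts on functions on $\tot$, and on functions on $Q$, by
$$\CD f(x) = \sum_{\tau\in Q}b(\tau)\big(f(x+\tau)-2f(x)+f(x-\tau)\big).$$
On functions of several arguments it acts in the last one. We abbreviate $E = -\frac12\CD$. \remdone
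\end{definition}

As a combination of second differences, $E$ annihilates affine functions and lowers the degree of any other polynomial by at least two. By (B1) and (B3) we also have, as in \cite[prop.~5.14]{McS},
\begin{equation} \label{eqn:E}
Ef(x) = f(x)-\sum_{\tau\in Q\cap Z}b(\tau)\,f(x-\tau).
\end{equation}
Since $Z$ is convex and symmetric about $0$, the operator $E^h$ is a linear combination of translations by points of $Q\cap hZ$.

The following proposition is the main step.

\begin{proposition} \label{prop:deconv}
Let $m:Q\to\R$, and suppose that $f = m*b$ agrees with a polynomial $p$ on a neighborhood of the finite set $Q\cap hZ$. Then
$$m(0) = \sum_{k=0}^hE^kf(0).$$
\end{proposition}

\begin{proof}
By (\ref{eqn:E}), the restriction of $f$ to $Q$ is $m-Em$, so that
\begin{equation} \label{eqn:telescope}
\sum_{k=0}^{h-1}E^kf(0) = m(0)-E^hm(0).
\end{equation}
Put $a = E^hm$ and $g = E^hf$. It remains to show that $a(0) = g(0)$.

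Convolution with $b$ commutes with translations by $Q$, so $g = a*b$. Near $0$ we have $g = E^hp$. By (B2), $\deg p\le d \le 2h+1$, so $E^hp$ is affine. Consequently
$$g(x)+g(-x)-2g(0) = 0$$
for all $x$ near $0$. By (B1) and (B3) the left-hand side equals $(c*b)(x)$, where
$$c(\xi) = a(\xi)+a(-\xi)-2g(0), \qquad \xi \in Q.$$
Lemma \ref{lem:local} gives $c(0)=0$, that is, $a(0) = g(0)$.
\end{proof}

\subsection{The algebraic formula for $\mathfrak{su}(n)$}

By a \emph{polynomial domain} of a function on $\tot$ we mean any convex set on which the function agrees with a polynomial. For $\CJ(\lambda',\mu';\cdot\,)$ this includes the chambers cut out by the hyperplane arrangement of \cite[sect.~4.3]{McS}.

\begin{definition} \label{def:shielded}
Following \cite[def.~5.20]{McS}, call a compatible triple $(\lambda,\mu,\nu)$ \emph{shielded} if the set $\nu'+hW\rho$ is contained both in the dominant chamber and in the interior of one polynomial domain of $\CJ(\lambda',\mu';\cdot\,)$. \remdone
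\end{definition}

\begin{theorem}[McSwiggen] \label{thm:main}
Every shielded triple $(\lambda,\mu,\nu)$ satisfies
\begin{equation} \label{eqn:main}
C_{\lambda\mu}^\nu = \sum_{k=0}^{\lfloor d/2\rfloor}\Big(-\frac12\CD\Big)^k\CJ(\lambda',\mu';\nu').
\end{equation}
More generally, (\ref{eqn:main}) holds for every compatible triple such that $\CJ(\lambda',\mu';\cdot\,)$ agrees with a single polynomial on a neighborhood of $\nu'+(Q\cap hZ)$.
\end{theorem}

\begin{proof}
The general statement is Proposition \ref{prop:deconv} applied to the function $m$ of Proposition \ref{prop:J-BS}. If the triple is shielded, then the interior of the polynomial domain is an open convex set containing $\nu'+hW\rho$. It is therefore a neighborhood of $\nu'+hZ$, and the general statement applies.
\end{proof}

\begin{remark} \label{rem:convex}
The passage from $\nu'+hW\rho$ to its convex hull is also made in the proof in \cite{McS}, and the theorem would be false if polynomial domains were only required to be connected. Take $n=5$, so that $h=3$, and let $\mu=0$ and $\nu=\lambda$, with $\lambda$ far from the walls of the dominant chamber. On that chamber $\CJ(\lambda',\mu';\gamma) = b(\gamma-\nu')$, so $\nu'+3W\rho$ lies in a connected open set on which $\CJ$ vanishes. Let $\delta$ be the indicator function of $0\in Q$. Telescoping as in (\ref{eqn:telescope}), we find that the two sides of (\ref{eqn:main}) differ by $E^4\delta(0) = \|E^2\delta\|_{\ell^2}^2$. This is positive, because $E$ is a nonzero self-adjoint convolution operator on $\ell^2(Q)$. \remdone
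\end{remark}

\section{Weight multiplicities}
\label{sec:weights}

Proposition \ref{prop:deconv} does not require $m$ to come from a tensor product, so it also yields \cite[thm.~6.4]{McS}. Let $K_\lambda^\mu$ be the Kostka number, the multiplicity of the weight $\mu$ in $V_\lambda$. The role of $\CJ$ is now played by
$$\mathcal I(y;\gamma) = \frac{\Delta(y)}{(2\pi)^r\,\Delta(\rho)}\int_\tot\CH(ix,y)\,e^{-i\langle\gamma,x\rangle}\,dx.$$

\begin{theorem}[McSwiggen] \label{thm:Kostka}
Let $\lambda$ be a dominant weight and let $\mu\in\lambda+Q$. If $\mu+hW\rho$ is contained in the interior of one polynomial domain of $\mathcal I(\lambda';\cdot\,)$, then
$$K_\lambda^\mu = \sum_{k=0}^{\lfloor d/2\rfloor}\Big(-\frac12\CD\Big)^k\mathcal I(\lambda';\mu).$$
\end{theorem}

\begin{proof}
By (\ref{eqn:HC}) and (\ref{eqn:b-hat}), $\mathcal I(\lambda';\cdot\,)$ is the inverse Fourier transform of $A_{\lambda'}/\Delta(ix) = \hat b\,\chi_\lambda$. This gives the known identity $\mathcal I(\lambda';\mu+x) = (m*b)(x)$ with $m(\xi) = K_\lambda^{\mu+\xi}$; compare \cite{DRW}. By convexity, $m*b$ agrees with a polynomial on a neighborhood of $hZ$, and Proposition \ref{prop:deconv} completes the proof.
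\end{proof}

\end{document}
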